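\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mb}{\mathbf}
\newcommand{\Cat}{\mb{Cat}}
\newcommand{\AOp}{\mb{AOp}}
\newcommand{\Mnd}{\mb{Mnd}}
\newcommand{\MC}[1]{{#1}\mbox{-}\mb{MonCat}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\un}{\underline}
\newcommand{\lf}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Cartesian monads and the recognition of the categorical Borel construction}
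\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an ordinary monad $T$ on $\mathbf{Cat}$ is the Borel construction of an action operad if and only if it is cartesian, $T1$ is a groupoid, and its operations are in bijection with their arities $0,1,2,\ldots$, where arities are found by counting objects of $T(1+1)$. No club structure, enrichment, or preservation of colimits is assumed. We compute all monad maps between Borel constructions, and extend the recognition theorem to free-action operads in groupoids. We then show that the abstract category of strict $\Lambda$-monoidal categories determines the action operad $\Lambda$ up to reversal of the tensor product, and that this ambiguity cannot be removed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Symmetric, braided, ribbon and coboundary structures on a strict monoidal category all follow one pattern: a group $\Lambda(n)$ acts on $n$-fold tensor products, permuting the factors through a homomorphism $\Lambda(n)\to\Sigma_n$. The families of groups that can play this role are the action operads, or group operads, of \cite{wahl,zhang,cg13}. Each action operad $\Lambda$ has a categorical Borel construction
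\[
E\Lambda(X)=\coprod_{n\ge 0}E\Lambda(n)\times_{\Lambda(n)}X^n,
\]
a monad on $\Cat$ whose algebras are the strict $\Lambda$-monoidal categories. It is natural to ask which monads arise in this way, and how much of $\Lambda$ the monad remembers.

Gurski \cite[Theorem 2.6]{gurski} answered both questions for clubs in the sense of Kelly \cite{kelly}, and the result is taken up again by Corner and Gurski in \cite[Section 15]{cg26}. A club is a monad $T$ \emph{together with} a cartesian monad map $T\to E\Sigma$. Action operads embed fully faithfully in clubs, as those for which $T1$ is a groupoid and $T1\to E\Sigma(1)$ is bijective on objects. The map to $E\Sigma$ is a substantial piece of data. It orders the inputs of each operation, gives each morphism an underlying permutation, makes these morphisms natural, and determines every $TX$ from $T1$.

The goal of this paper is to show that none of this has to be supplied. Our main result, Theorem~\ref{thm:main}, says that a monad $T$ on the \emph{ordinary} category $\Cat$ is a Borel construction precisely when
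\begin{itemize}
\item $T$ is cartesian,
\item $T1$ is a groupoid, and
\item the fibres of $\ob T(1+1)\to\ob T1$ have sizes $1,2,4,8,\ldots$, each size occurring once.
\end{itemize}
If the second condition is dropped, the automorphism groups in $T1$ still form an action operad, and this action operad controls all monad maps from Borel constructions to $T$. The theorem on clubs is a special case. We also go one step further and forget the functor to $\Cat$. Theorem~\ref{thm:morita} lists all equivalences between categories of $\Lambda$-monoidal categories, and shows that $\Lambda$ can be recovered from its category of algebras up to reversal.

Other descriptions of these structures also work over a fixed symmetric object. Yoshida \cite{yoshida} identifies action operads among crossed interval groups over the symmetric groups, and Weber \cite{weber} identifies operads and clubs among polynomial monads over $E\Sigma$. Intrinsic characterizations of operadic monads are known over sets \cite{joyal,cj,sz} and over spaces \cite{ghk}; there one assumes that the functor preserves filtered colimits and, at least weakly, wide pullbacks. We borrow from that theory the idea of using pullbacks to shrink the support of an element. The additional difficulty over $\Cat$ is that a morphism of $TX$ could involve the morphisms of $X$ in a complicated way, and we must show that invertibility in $T1$ prevents this. Our treatment of categories of algebras follows the strategy by which Freyd \cite{freyd} found the autoequivalences of $\Cat$, namely recognizing the point and then the arrow. Reversal appears in a similar role for planar $\infty$-operads in \cite{agg}.

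Section 1 recalls the Borel construction and defines arities. Section 2 shows that the counting condition forces a strict monoidal structure on all algebras. Section 3 contains the key step, Theorem~\ref{thm:lift}, which assigns a permutation to an isomorphism in $T1$ using only the preservation of pullbacks. In Section 4 we prove the main theorem and its analogue for operads in groupoids. Section 5 treats categories of algebras. Section 6 gives examples, among them an action operad that is not isomorphic to its reverse and monads showing the need for our hypotheses.

\section{The Borel construction and cartesian monads}

In this section we fix notation and recall the theorem that we are going to strengthen. Throughout, $\Cat$ is the ordinary category of small categories, and $\Mnd$ is the category of ordinary monads on it and monad maps.

\begin{nota}
Sets are regarded as discrete categories. We write $\un n=\{1,\ldots,n\}$ and $2=\{0,1\}$, while $[k]$ is the poset $0<\cdots<k$ and $1$ is the terminal category. Permutations act on lists by $(\sigma x)_j=x_{\sigma^{-1}(j)}$. Operadic composition is written $\gamma$. In the operad $\Sigma$ of symmetric groups, $\gamma(\sigma;\tau_1,\ldots,\tau_n)$ applies $\tau_i$ within the $i$th block and then permutes the blocks by $\sigma$.
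\end{nota}

\begin{Defi}
An \emph{action operad} is a non-symmetric operad $\Lambda$ of sets, with a group structure on each $\Lambda(n)$ and an operad map $\pi\colon\Lambda\to\Sigma$ made of group homomorphisms, such that
\begin{equation}\label{eq:aop}
\gamma(g;h_1,\ldots,h_n)\,\gamma(g';h'_1,\ldots,h'_n)=\gamma(gg';h_{g'(1)}h'_1,\ldots,h_{g'(n)}h'_n)
\end{equation}
whenever the right side is defined. Here $g(i)$ abbreviates $\pi(g)(i)$. The morphisms of the category $\AOp$ are the operad maps over $\Sigma$ that are levelwise homomorphisms.
\end{Defi}

We write $e$ or $e_n$ for the identity of $\Lambda(n)$. By \cite[Section 1]{cg13}, $e_1$ is the operadic unit, $\gamma(e;e,\ldots,e)=e$, and $\gamma(g;h)=gh$ for $g,h\in\Lambda(1)$.

We will use the explicit form of the monad $E\Lambda$ computed in \cite[Section 1]{gurski}. The objects of $E\Lambda(X)$ are the finite lists of objects of $X$. Morphisms exist only between lists of equal length $n$, and a morphism $x\to y$ is a tuple
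\[
(g;u)=(g;u_1,\ldots,u_n),\qquad g\in\Lambda(n),\quad u_i\colon x_i\to y_{g(i)}.
\]
We call the $u_i$ its \emph{labels}. Composition, unit and multiplication are given by
\begin{equation}\label{eq:borel}
\begin{gathered}
(h;v)\circ(g;u)=(hg;v_{g(1)}u_1,\ldots,v_{g(n)}u_n),\qquad \eta(u)=(e_1;u),\\
\mu\big(g;(h_1;u^1),\ldots,(h_n;u^n)\big)=\big(\gamma(g;h_1,\ldots,h_n);u^1,\ldots,u^n\big),
\end{gathered}
\end{equation}
and $\mu$ concatenates lists of objects. The action operad of trivial groups gives the monad $MX=\coprod X^n$ for strict monoidal categories, which is a submonad of every $E\Lambda$. Reversing lists defines a monad automorphism $r\colon M\to M$.

\begin{Defi}
A natural transformation is \emph{cartesian} if its naturality squares are pullbacks. A monad is \emph{cartesian} if its functor preserves pullbacks and $\eta,\mu$ are cartesian. A \emph{club} is a monad $T$ on $\Cat$ with a cartesian monad map $T\to E\Sigma$, and a map of clubs is a monad map over $E\Sigma$ (see \cite[Section 6.2]{leinster} for the comparison with $E\Sigma$-operads).
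\end{Defi}

\begin{thm}[\cite{cg13,gurski,cg26}]\label{thm:old}
Each $E\Lambda$ is cartesian, and $E\pi\colon E\Lambda\to E\Sigma$ makes it a club. This embeds $\AOp$ fully faithfully into clubs. A club $T$ is in the essential image if and only if $T1$ is a groupoid and $T1\to E\Sigma(1)$ is bijective on objects.
\end{thm}

Only the first sentence of this theorem will be used in our proofs. We now introduce the notions that replace the map to $E\Sigma$.

\begin{Defi}
Let $T\colon\Cat\to\Cat$ be a functor. An \emph{operation} is an object $a$ of $T1$. We write $T_aX$ for the fibre of $TX\to T1$ over $a$, consisting of the objects over $a$ and the morphisms over $1_a$.
\begin{enumerate}
\item The operation $a$ has \emph{arity} $n\in\mathbb N$ if $T_a2$ has exactly $2^n$ objects.
\item A \emph{framing} of $a$ is a natural isomorphism $\theta_X\colon X^n\to T_aX$ for some $n\in\mathbb N$, which is then the arity of $a$.
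\item A monad is \emph{of tensor type} if it is cartesian, every operation has an arity, and for each $n\in\mathbb N$ there is exactly one operation $a_n$ of arity $n$.
\end{enumerate}
\end{Defi}

If $T$ preserves pullbacks, then $T_a$ preserves pullbacks and the terminal object, hence all finite limits. Each $E\Lambda$ is of tensor type, since the fibre over the list of length $n$ is $X^n$. In any cartesian monad, $\eta$ is a framing of the \emph{unit operation} $\eta_1\colon 1\to T1$, which therefore has arity $1$.

\section{Arities and tensor products}

Arity is defined by counting objects in a single category. In this section we show that, for a monad of tensor type, this count determines the functors $T_a$ and the way in which they compose.

\begin{lem}\label{lem:yoneda}
Every natural transformation $X^n\to X^m$ of endofunctors of $\Cat$ has the form $x\mapsto(x_{\varphi(1)},\ldots,x_{\varphi(m)})$ for a unique function $\varphi\colon\un m\to\un n$.
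\end{lem}
\begin{proof}
On objects this is the Yoneda lemma, as $\ob X^n=\Cat(\un n,X)$. Every morphism of $X^n$ is the image of a morphism of $P^n$ under a functor $P\to X$, where $P=\un n\times[1]$. Since $P^m$ is a poset, the component at $P$ is determined by its effect on objects.
\end{proof}

For a category $X$, let $X^+=X\amalg 1$, and let $p\colon X^+\to 2$ send $X$ to $1$ and the new object to $0$. Let $\chi_i\colon\un n\to2$ be the characteristic function of $\{i\}$.

\begin{lem}\label{lem:split}
Let $T$ preserve pullbacks and let $a$ have arity $n$.
\begin{enumerate}
\item There is a bijection $\ob T_aS\cong S^{\un n}$, natural in finite sets $S$.
\item Let $T_{a,i}X$ be the fibre of $T_ap\colon T_aX^+\to T_a2$ over the object corresponding to $\chi_i$. Then $T_aX\cong\prod_{i=1}^nT_{a,i}X$ naturally in $X$. In particular, $T_aX\cong1$ if $n=0$.
\end{enumerate}
\end{lem}
\begin{proof}
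Since $\ob T_a$ preserves finite products, $\ob T_a2$ is a Boolean algebra. It has $2^n$ elements, so it is isomorphic to $2^{\un n}$. Characteristic functions identify a finite set $S$ with the set of families in $2^S$ whose members are pairwise disjoint and have join $1$. This subset is an equalizer of Boolean operations, and so is preserved by $\ob T_a$. Hence $\ob T_aS$ is naturally the set of $S$-indexed partitions of $\un n$, with empty parts allowed. This is $S^{\un n}$.

Let $\iota\in T_a\un n$ correspond to the identity function. For a category $Y$ over $\un n$, let $GY$ be the fibre of $T_aY\to T_a\un n$ over $\iota$. The functor $G\colon\Cat/\un n\to\Cat$ preserves finite products. Now $X\times\un n$ is the product in $\Cat/\un n$ of the pullbacks $\chi_i^*X^+$, as one sees over each element of $\un n$. We have $G(X\times\un n)\cong T_aX$ because $T_a$ preserves products, and $G(\chi_i^*X^+)\cong T_{a,i}X$ because it preserves pullbacks. This proves the second claim.
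\end{proof}

\begin{prop}\label{prop:frame}
Let $T$ be a cartesian monad that has an operation of arity $0$, and in which every operation of arity $1$ has a framing. Then every operation of finite arity has a framing. In particular, all operations of a monad of tensor type have framings.
\end{prop}
\begin{proof}
Let $z$ have arity $0$, so that $T_zX\cong1$. Define $\kappa_X\colon X^+\to TX$ to be $\eta_X$ on $X$ and to send the new object to the object of $T_zX$. This is natural in $X$, and we identify $1^+$ with $2$. The pullback of $TX\to T1$ along $\kappa_1\colon2\to T1$ is the coproduct of two fibres, namely $X$ and $T_zX$, so it is $X^+$. Since $T$ preserves pullbacks and $\mu$ is cartesian, both squares below are pullbacks.
\[
\begin{CD}
T(X^+) @>T\kappa_X>> T^2X @>\mu_X>> TX\\
@VTpVV @VVV @VVV\\
T2 @>>T\kappa_1> T^21 @>>\mu_1> T1
\end{CD}
\]
Let $a$ have arity $n$, and let $b_i\in T1$ be the image of $\chi_i\in T_a2$ along the bottom row. Taking fibres gives $T_{a,i}X\cong T_{b_i}X$, naturally in $X$. By Lemma~\ref{lem:split}(1), the objects of $T_{a,i}2$ are the functions $\un n\to2^+$ whose composite with $p$ is $\chi_i$. There are two of these, so $b_i$ has arity $1$. Thus $T_{a,i}X\cong X$, and Lemma~\ref{lem:split}(2) gives $T_aX\cong X^n$.

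In a monad of tensor type the only operation of arity $1$ is the unit operation, which is framed by $\eta$.
\end{proof}

\begin{lem}\label{lem:subst}
Let $T$ be a cartesian monad, $\theta$ a framing of an operation $a$ of arity $n$, and $b_1,\ldots,b_n$ operations. Put $c=\mu_1\theta_{T1}(b_1,\ldots,b_n)$. Then $\mu_X\theta_{TX}$ restricts to a natural isomorphism
\[
T_{b_1}X\times\cdots\times T_{b_n}X\cong T_cX.
\]
\end{lem}
\begin{proof}
As $\mu$ is cartesian, $\mu_X$ identifies $T_cX$ with the fibre of $T^2X\to T^21$ over $\theta(b_1,\ldots,b_n)$. This fibre lies in $T_a(TX)$. By naturality, $\theta$ identifies it with the fibre of $(TX)^n\to(T1)^n$ over $(b_1,\ldots,b_n)$.
\end{proof}

\begin{Defi}
An \emph{orientation} of a monad $T$ is a monad map $j\colon M\to T$.
\end{Defi}

\begin{prop}\label{prop:orient}
A monad of tensor type has exactly two orientations, of the form $j$ and $jr$. Each restricts to a framing $X^n\cong T_{a_n}X$ for every $n$.
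\end{prop}
\begin{proof}
Choose a framing $\theta$ of $a_2$. On a $T$-algebra $(A,\alpha)$, define a functor $\otimes=\alpha\theta_A\colon A^2\to A$, and let $I$ be the image under $\alpha$ of the object of $T_{a_0}A$. Algebra maps preserve $\otimes$ and $I$. Since $\alpha\colon TA\to A$ is an algebra map with $\alpha\eta=1$, an identity in $\otimes$ and $I$ holds in all algebras once it holds for the generators, both objects and morphisms, of all free algebras. We suppress $\eta$ when writing generators.

By Lemma~\ref{lem:subst}, the functors $x\mapsto I\otimes x$ and $x\mapsto x\otimes I$ are framings of $a_1$. By Lemma~\ref{lem:yoneda} both equal $\eta$, so $I$ is a strict unit. Similarly $(x_1\otimes x_2)\otimes x_3$ and $x_1\otimes(x_2\otimes x_3)$ are framings of $a_3$. Hence there is a $\sigma\in\Sigma_3$ such that
\[
(x_1\otimes x_2)\otimes x_3=x_{\sigma(1)}\otimes(x_{\sigma(2)}\otimes x_{\sigma(3)})
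\]
in every algebra. If $\sigma\neq1$, then two variables occur in opposite orders on the two sides. Setting the third equal to $I$ gives $x\otimes y=y\otimes x$ in every algebra. In $T2$ this says $\theta(0,1)=\theta(1,0)$, which is false. So $\otimes$ is strictly associative.

We now have a functor over $\Cat$ from $T$-algebras to $M$-algebras. It corresponds to a monad map $j$ with $j(x_1,\ldots,x_n)=x_1\otimes\cdots\otimes x_n$. By Lemma~\ref{lem:subst} and induction, $j$ restricts to a framing of each $a_n$. In particular $j$ is injective, so $jr\neq j$.

Let $j'$ be any orientation. By naturality along $X\to1$, it carries each summand $X^n$ into a single fibre of $TX$. Thus $j'=j\varphi$ for a natural transformation $\varphi\colon M\to M$, which is a monad map because $j$ is injective. By Lemma~\ref{lem:yoneda}, $\varphi$ is given on $X^n$ by a word $w_n$ in $n$ variables. The word $w_0$ is empty, and $w_1=x_1$ by the unit axiom. Compatibility with $\mu$ shows that substituting the empty word for either variable of $w_2$ leaves just the other variable. So $w_2$ is $x_1x_2$ or $x_2x_1$. It also gives $w_n=w_2(w_{n-1},x_n)$, and hence $\varphi$ is $1$ or $r$.
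\end{proof}

\section{Lifting isomorphisms}

So far we have described only those morphisms of $TX$ that lie over identities in $T1$. We now describe the morphisms over an arbitrary isomorphism. The monad structure plays no part in this.

Throughout the section, $T\colon\Cat\to\Cat$ preserves pullbacks and $f\colon a\to b$ is an isomorphism in $T1$. We fix framings of $a$ and $b$, and use them to identify $T_aX$ with $X^m$ and $T_bX$ with $X^n$. Let $H(X)$ be the set of morphisms of $TX$ over $f$. The functor $H\colon\Cat\to\mb{Sets}$ preserves pullbacks.

An object $x\colon1\to X$ gives an isomorphism $T(x)(f)\colon x^m\to x^n$ over $f$, where $x^m$ and $x^n$ denote constant lists. Composing with its inverse proves the following.

\begin{lem}\label{lem:const}
Each element of $H(X)$ with source $x^m$ is $v\circ T(x)(f)$ for a unique morphism $v$ of $X^n$. Each element with target $x^n$ is $T(x)(f)\circ v$ for a unique morphism $v$ of $X^m$. \qed
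\end{lem}

The problem is to lift $f$ at a list that is not constant. We will glue a lift with constant source to a lift with constant target, and then discard the arrows that are not needed.

\begin{prop}\label{prop:perm}
We have $m=n$, and there are a permutation $\sigma\in\Sigma_n$ and a morphism $(1,\ldots,n)\to\sigma(1,\ldots,n)$ in $T\un n$ over $f$.
\end{prop}
\begin{proof}
For $S\subseteq\un m\times\un n$, let $K_S$ be the poset with objects $x_1,\ldots,x_m,y_1,\ldots,y_n$ in which $x_i<y_j$ exactly when $(i,j)\in S$. Write $K$ for $K_{\un m\times\un n}$, and put $\vec x=(x_1,\ldots,x_m)$ and $\vec y=(y_1,\ldots,y_n)$.

First we construct a lift in $TK$. Let $L$ be the poset with one object $x$ below incomparable objects $y_1,\ldots,y_n$. Let $R$ be the poset with incomparable objects $x_1,\ldots,x_m$ below one object $y$. Both map to $[1]=\{x<y\}$ by forgetting subscripts, and $K=R\times_{[1]}L$. Lemma~\ref{lem:const} provides elements $x^m\to\vec y$ of $H(L)$ and $\vec x\to y^n$ of $H(R)$. It also shows that $H([1])$ has only one element $x^m\to y^n$, so their images there agree. They therefore determine an element
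\[
w\colon\vec x\to\vec y\quad\text{of }H(K).
\]

Next we shrink $K$. Let $L'$ be the category with objects $x,y_1,\ldots,y_n$ whose non-identity arrows are distinct arrows $e_{ij}\colon x\to y_j$, one for each $(i,j)\in\un m\times\un n$. Let $q\colon K\to L'$ send $x_i<y_j$ to $e_{ij}$ and each $x_i$ to $x$. Then $H(q)(w)$ has source $x^m$, so it equals $v\circ T(x)(f)$ with $v_j=e_{\rho(j),j}$ for some function $\rho\colon\un n\to\un m$. Thus $H(q)(w)$ comes from the subcategory of $L'$ with all the objects and with non-identity arrows $e_{\rho(j),j}$ only. The pullback of this subcategory along $q$ is $K_{S_1}$, where
\[
S_1=\{(\rho(j),j):j\in\un n\}.
\]
As $H$ preserves pullbacks, $w$ comes from $H(K_{S_1})$. Identifying the $y_j$ instead, and using the second half of Lemma~\ref{lem:const}, shows that $w$ also comes from $H(K_{S_2})$, where $S_2=\{(i,\sigma(i)):i\in\un m\}$ for some $\sigma\colon\un m\to\un n$. Intersections are pullbacks, so $w$ comes from an element $w'\colon\vec x\to\vec y$ of $H(K_S)$ with $S=S_1\cap S_2$.

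Finally we show that $S=S_1=S_2$. Let $L_S$ be the poset on $x,y_1,\ldots,y_n$ in which $x<y_j$ exactly when $j$ is the second coordinate of a pair in $S$. The image of $w'$ under $K_S\to L_S$ has source $x^m$ and target $\vec y$. By Lemma~\ref{lem:const} there is an arrow $x\to y_j$ in $L_S$ for every $j$. Since $S_1$ has just one pair for each $j$, we get $S=S_1$. The same argument with the $y_j$ identified gives $S=S_2$. Hence $\rho$ and $\sigma$ are inverse bijections. The functor $K_S\to\un n$ sending $x_i$ and $y_{\sigma(i)}$ to $i$ carries $w'$ to the required morphism.
\end{proof}

\begin{nota}\label{nota:generic}
In $\un n\times[k]$, we write $\mb x$ for the list of the objects $(i,0)$, $\mb x'$ for the list of the objects $(i,k)$, and $\mb u$ for the list of the arrows $(i,0)\to(i,k)$.
\end{nota}

\begin{thm}\label{thm:lift}
There is a permutation $\pi(f)\in\Sigma_n$, and for all $x,y\in X^n$ and all arrows $u_i\colon x_i\to y_{\pi(f)(i)}$ there is a morphism $\lf{f;u}\colon x\to y$ in $TX$ over $f$, natural in $X$, with the following properties.
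\begin{enumerate}
\item Every morphism of $TX$ over $f$ is $\lf{f;u}$ for a unique $u$.
\item If $\tau\in\Sigma_n$ and $\varphi\colon\mb x\to\tau\mb x'$ is a morphism of $T(\un n\times[k])$ over $f$, then $\tau=\pi(f)$ and $\varphi=\lf{f;\mb u}$.
\item If $f=1_a$, with the same framing at both ends, then $\pi(f)=1$ and $\lf{f;u}=u$.
\item If $g\colon b\to c$ is a further isomorphism of framed operations, then $\pi(gf)=\pi(g)\pi(f)$ and
\[
\lf{g;v}\circ\lf{f;u}=\lf{gf;v_{\pi(f)(1)}u_1,\ldots,v_{\pi(f)(n)}u_n}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Take $\sigma$ and a morphism as in Proposition~\ref{prop:perm}, and put $\pi(f)=\sigma$. A list $x\in X^n$ is a functor $\un n\to X$, and applying $T(x)$ to this morphism gives a natural family $f_x\colon x\to\sigma x$ over $f$. Doing the same for $f^{-1}$ gives a family $\bar f_y\colon y\to\sigma'y$.

For $x=(1,\ldots,n)$ in $\un n$, the composite $\bar f_{\sigma x}f_x$ lies in the discrete category $T_a\un n=\un n^n$, so it is an identity. Thus $\sigma'=\sigma^{-1}$, and $\bar f_{\sigma x}f_x=1$ for every list $x$ by naturality. Symmetrically $f_x\bar f_{\sigma x}=1$, so every $f_x$ is invertible. Define
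\[
\lf{f;u}=f_{\sigma^{-1}y}\circ(u_1,\ldots,u_n).
\]
For any $\varphi\colon x\to y$ over $f$, the composite of $\varphi$ with the inverse of $f_{\sigma^{-1}y}$ lies in $T_aX=X^n$. This proves (1).

For (2), write $\varphi=\lf{f;v}$. Then $v_i$ is an arrow from $(i,0)$ to $(\tau^{-1}\sigma(i),k)$. This forces $\tau=\sigma$ and $v=\mb u$.

By naturality, (3) need only be checked for the generating arrows of $\un n\times[1]$, and (4) for the generating composable pairs of $\un n\times[2]$. In the first case $\mb u$ is a morphism $\mb x\to\mb x'$ over $1_a$. In the second the composite is a morphism $\mb x\to\pi(g)\pi(f)\mb x'$ over $gf$. Both claims now follow from (2).
\end{proof}

\section{The action operad of a monad}

We now assemble an action operad from a monad of tensor type, and prove the main theorem. Let $T$ be such a monad and $j$ an orientation. By Proposition~\ref{prop:orient}, $j$ frames every operation and identifies $MX$ with a subcategory of $TX$ containing all the objects. In particular $\ob T1=\mathbb N$. Since $j$ is a monad map, $\mu$ acts on objects by concatenation, and $\eta(u)=\lf{1;u}$.

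\begin{Defi}
Let $\Lambda_{T,j}(n)$ be the automorphism group of $n$ in $T1$, with the homomorphism $\pi$ to $\Sigma_n$ from Theorem~\ref{thm:lift}. For $f\in\Lambda_{T,j}(n)$ and $g_i\in\Lambda_{T,j}(k_i)$, define
\[
\gamma(f;g_1,\ldots,g_n)=\mu_1\lf{f;g_1,\ldots,g_n}.
\]
\end{Defi}

Here $\lf{f;g_1,\ldots,g_n}$ is a morphism of $T(T1)$ from $(k_1,\ldots,k_n)$ to a permutation of this list. It is invertible by Theorem~\ref{thm:lift}(3) and (4), so its image is an automorphism of $k=k_1+\cdots+k_n$.

\begin{prop}\label{prop:aop}
These data make $\Lambda_{T,j}$ an action operad, and $(f;u)\mapsto\lf{f;u}$ defines a monad map $\varepsilon\colon E\Lambda_{T,j}\to T$ extending $j$. Each $\varepsilon_X$ is an isomorphism onto the subcategory of $TX$ consisting of all objects and the morphisms that become invertible in $T1$.
\end{prop}
\begin{proof}
Put $h=\gamma(f;g_1,\ldots,g_n)$. We claim that $\pi(h)=\gamma(\pi f;\pi g_1,\ldots,\pi g_n)$ and that
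\begin{equation}\label{eq:mu}
\mu_X\big\langle f;\lf{g_1;u^1},\ldots,\lf{g_n;u^n}\big\rangle=\lf{h;u^1,\ldots,u^n}.
\end{equation}
By naturality we may take $X=\un k\times[1]$, with $u^1,\ldots,u^n$ the consecutive blocks of $\mb u$. The left side lies over $h$ by naturality of $\mu$. Since $\mu$ concatenates lists, it has source $\mb x$ and target $\gamma(\pi f;\pi g_1,\ldots,\pi g_n)\mb x'$. Both claims follow from Theorem~\ref{thm:lift}(2).

We have $\eta_{T1}(g)=\lf{e_1;g}$ and $T\eta_1(f)=\lf{f;e_1,\ldots,e_1}$, so the unit laws for $T$ give the unit laws for $\gamma$. For associativity, let $h^i$ be a list of $k_i$ automorphisms in $T1$, and consider the morphism
\[
\big\langle f;\lf{g_1;h^1},\ldots,\lf{g_n;h^n}\big\rangle
\]
of $T^31$. The functor $\mu_1\circ T\mu_1$ sends it to $\gamma(f;\gamma(g_1;h^1),\ldots,\gamma(g_n;h^n))$. By \eqref{eq:mu}, the equal functor $\mu_1\circ\mu_{T1}$ sends it to $\gamma(\gamma(f;g_1,\ldots,g_n);h^1,\ldots,h^n)$. So $\Lambda_{T,j}$ is an operad, and $\pi$ is an operad map by the claim. Applying the functor $\mu_1$ to the formula in Theorem~\ref{thm:lift}(4) gives \eqref{eq:aop}.

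Comparing Theorem~\ref{thm:lift}(3), (4) and \eqref{eq:mu} with \eqref{eq:borel} shows that $\varepsilon$ is a monad map extending $j$. By Proposition~\ref{prop:perm}, every isomorphism in $T1$ is an automorphism. The last statement is therefore Theorem~\ref{thm:lift}(1).
\end{proof}

For $T=E\Lambda$, oriented by the inclusion of $M$, Theorem~\ref{thm:lift}(2) and naturality give $\lf{g;u}=(g;u)$. The construction therefore returns $\Lambda$. The other orientation is described as follows.

\begin{Defi}
Let $\omega_n\in\Sigma_n$ be the order-reversing permutation. The \emph{reverse} $\Lambda^\rev$ of an action operad $\Lambda$ has the same groups, with
\[
\pi^\rev(g)=\omega_n\pi(g)\omega_n,\qquad\gamma^\rev(g;h_1,\ldots,h_n)=\gamma(g;h_n,\ldots,h_1).
\]
\end{Defi}

\begin{lem}\label{lem:rev}
We have $\Lambda_{T,jr}=(\Lambda_{T,j})^\rev$. Consequently, for any action operad $\Lambda$, the reverse $\Lambda^\rev$ is an action operad and $E(\Lambda^\rev)\cong E\Lambda$ as monads.
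\end{lem}
\begin{proof}
Passing from $j$ to $jr$ reverses every list. By Theorem~\ref{thm:lift}(2) and naturality, it conjugates $\pi(f)$ by $\omega_n$ and replaces $\lf{f;u_1,\ldots,u_n}$ by $\lf{f;u_n,\ldots,u_1}$. This is the first statement. For the second, apply Proposition~\ref{prop:aop} to $E\Lambda$ with its other orientation.
\end{proof}

\begin{thm}\label{thm:main}
Let $T$ be a monad on the ordinary category $\Cat$.
\begin{enumerate}
\item We have $T\cong E\Lambda$ for some action operad $\Lambda$ if and only if $T$ is of tensor type and $T1$ is a groupoid.
\item Let $T$ be of tensor type, with $T1$ not necessarily a groupoid, and let $j$ be an orientation. For any action operad $\Lambda$, the assignment $\psi\mapsto\varepsilon\circ E\psi$ is a bijection from $\AOp(\Lambda,\Lambda_{T,j})$ to the set of monad maps $E\Lambda\to T$ that extend $j$. Moreover
\[
\Mnd(E\Lambda,T)\cong\AOp(\Lambda,\Lambda_{T,j})\amalg\AOp\big(\Lambda,(\Lambda_{T,j})^\rev\big).
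\]
\end{enumerate}
\end{thm}
\begin{proof}
The conditions in (1) hold for $E\Lambda$ and are invariant under isomorphism. Conversely, if they hold, then $T$ has an orientation by Proposition~\ref{prop:orient}, and $\varepsilon$ is an isomorphism by Proposition~\ref{prop:aop}.

For (2), let $\varphi\colon E\Lambda\to T$ extend $j$. Then $\varphi_1$ is the identity on objects, so it gives homomorphisms $\psi\colon\Lambda(n)\to\Lambda_{T,j}(n)$. For $g\in\Lambda(n)$ and $X=\un n\times[1]$, the morphism $\varphi_X(g;\mb u)$ lies over $\psi g$ and goes from $\mb x$ to $\pi(g)\mb x'$. By Theorem~\ref{thm:lift}(2) and naturality,
\[
\pi(\psi g)=\pi(g),\qquad\varphi_X(g;u)=\lf{\psi g;u}\quad\text{for all }X\text{ and }u.
\]
Compatibility of $\varphi$ with $\mu_1$ now reads
\[
\psi\gamma(g;h_1,\ldots,h_n)=\mu_1\lf{\psi g;\psi h_1,\ldots,\psi h_n}=\gamma(\psi g;\psi h_1,\ldots,\psi h_n).
\]
Thus $\psi$ is a map of action operads with $\varphi=\varepsilon\circ E\psi$. It is the only one, as it can be read off from $\varphi_1$.

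Finally, any monad map $E\Lambda\to T$ restricts on $M$ to exactly one of $j$ and $jr$. Applying what we have proved to both orientations, and using Lemma~\ref{lem:rev}, gives the displayed bijection.
\end{proof}

\begin{cor}\label{cor:maps}
For action operads $\Lambda$ and $\Gamma$ there is a bijection
\[
\Mnd(E\Lambda,E\Gamma)\cong\AOp(\Lambda,\Gamma)\amalg\AOp(\Lambda,\Gamma^\rev),
\]
under which isomorphisms correspond to isomorphisms. Each $E\Lambda$ has exactly two club structures.
\end{cor}
\begin{proof}
Take $T=E\Gamma$. Then $\varepsilon$ is invertible for both orientations, and $E\psi$ is invertible exactly when $\psi$ is. Now take $\Gamma=\Sigma$. Reversal is an involution of $\AOp$, so both $\Sigma$ and $\Sigma^\rev$ are terminal, and there are exactly two monad maps $E\Lambda\to E\Sigma$. They are $E\pi$ and its composite with the nontrivial automorphism of $E\Sigma$, and both are cartesian.
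\end{proof}

\begin{rem}
The rest of Theorem~\ref{thm:old} is a special case. A club has the same fibres as $E\Sigma$, so one satisfying the conditions there is of tensor type. Exactly one of its orientations is carried to the standard orientation of $E\Sigma$, and maps of clubs preserve these orientations. Theorem~\ref{thm:main} then gives both the essential image and full faithfulness.

Part (2) says more generally that $\AOp$ is a full coreflective subcategory of the category of oriented monads of tensor type. Note also that a monad satisfying (1) automatically underlies a finitary 2-monad, because $E\Lambda$ does \cite{cg13}. Uniqueness of such an enrichment is a general result of Power \cite{power}; here existence comes for free as well.
\end{rem}

The same method applies to theories with several operations of each arity, such as non-strict monoidal structures. Call a symmetric operad $P$ in $\Cat$ \emph{$\Sigma$-free} if each $\Sigma_n$ acts freely on the objects of $P(n)$. Corner and Gurski show that these are exactly the symmetric operads whose monads $\coprod P(n)\times_{\Sigma_n}X^n$ are cartesian \cite[Section 14]{cg26}. In the following theorem the monad is not assumed to come from an operad.

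\begin{thm}\label{thm:gpd}
A monad $T$ on $\Cat$ is isomorphic to the monad of a $\Sigma$-free symmetric operad in groupoids if and only if it is cartesian, $T1$ is a groupoid, and every operation has a framing.
\end{thm}
\begin{proof}
The quotient of a category by a group acting freely on objects is formed by taking orbits of objects and of morphisms. So the monad of such an operad $P$ has $T1=\coprod P(n)/\Sigma_n$, a groupoid, and has fibres $X^n$. It is cartesian by the result just quoted.

Conversely, let $P(n)$ be the groupoid whose objects are the pairs $(a,\theta)$ of an operation of arity $n$ and a framing. Its morphisms $(a,\theta)\to(a',\theta')$ are the $f\colon a\to a'$ with $\pi(f)=1$ relative to $\theta$ and $\theta'$. Theorem~\ref{thm:lift} gives functors
\[
\alpha\colon P(n)\times X^n\to TX,\qquad\big((a,\theta);x\big)\mapsto\theta(x),\quad(f;u)\mapsto\lf{f;u},
\]
natural in $X$. An object or morphism $p$ of $P(n)$ is determined by the natural family $\alpha(p;-)$.

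The group $\Sigma_n$ acts on $P(n)$ by precomposing framings. By Lemma~\ref{lem:yoneda} the framings of a given operation form one free orbit, and by Theorem~\ref{thm:lift}(2) we have $\alpha(p\sigma;x)=\alpha(p;\sigma x)$. Changing $\theta'$ by a permutation multiplies $\pi(f)$ by the inverse of that permutation. So for given $f$ and $\theta$, exactly one $\theta'$ makes $\pi(f)=1$. Together with Theorem~\ref{thm:lift}(1), this shows that $\alpha$ induces an isomorphism $\coprod P(n)\times_{\Sigma_n}X^n\cong TX$.

For objects, or morphisms, $p$ of $P(n)$ and $q_i$ of $P(k_i)$, there is a unique $\gamma(p;q_1,\ldots,q_n)$ such that
\begin{equation}\label{eq:gpd}
\mu\,\alpha\big(p;\alpha(q_1;x^1),\ldots,\alpha(q_n;x^n)\big)=\alpha\big(\gamma(p;q_1,\ldots,q_n);x^1,\ldots,x^n\big).
\end{equation}
For objects this is Lemma~\ref{lem:subst}. For morphisms, take the $x^i$ to be the blocks of $\mb u$. The left side is then a morphism $\mb x\to\mb x'$, relative to the composite framings, over $\mu_1\lf{p;q_1,\ldots,q_n}$. So Theorem~\ref{thm:lift}(2) and naturality apply. The unit of $P$ is the unit operation framed by $\eta$.

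Since $\alpha(p;-)$ determines $p$, functoriality of $\gamma$ and the operad axioms can be checked after applying $\alpha$. By \eqref{eq:gpd} they then follow from functoriality of $\mu$ and $\alpha$, the monad axioms, and the identity $\alpha(p\sigma;x)=\alpha(p;\sigma x)$. Equation \eqref{eq:gpd} and the choice of unit also say that $\alpha$ induces a monad map.
\end{proof}

\section{Categories of algebras}

A monad carries the same information as its category of algebras together with the forgetful functor. In this section we show that for a Borel construction the forgetful functor can be recovered, up to taking opposites.

Write $\MC\Lambda$ for the ordinary category of $E\Lambda$-algebras and strict maps, $U$ for its forgetful functor, and $F$ for the left adjoint. The monomorphisms are the injective functors, so subobjects are subalgebras. We identify objects of $X$ with lists of length one in $FX$.

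For $g\in\Lambda(1)$ and a morphism $u$ in an algebra, let $g\cdot u$ be the image of $(g;u)$ under the structure map. This is a group action, preserved by algebra maps, and $(g\cdot v)(h\cdot u)=gh\cdot(vu)$. The morphisms $0\to k$ in $F[k]$ form a single free orbit. Two consequences of the description of free algebras will be used repeatedly.
\begin{itemize}
\item The endomorphism monoid of $F1$ is $(\mathbb N,\times)$, and the endomorphism $0$ factors through the initial algebra $F\varnothing$.
\item An endomorphism of $F[1]$ fixing the objects $0$ and $1$ sends the generating arrow $u$ to some $g\cdot u$, and so is invertible.
\end{itemize}

\begin{lem}\label{lem:op}
Taking opposite categories lifts to an automorphism $O$ of $\MC\Lambda$. The functors $U$ and $U^\op:=UO$ are not isomorphic, and $U$ has no non-identity automorphisms.
\end{lem}
\begin{proof}
There is a natural isomorphism $E\Lambda(X^\op)\cong(E\Lambda X)^\op$ that is the identity on objects and sends $(g;u)$ to $(g^{-1};u_{g^{-1}(1)},\ldots,u_{g^{-1}(n)})$. It respects $\eta$. It respects $\mu$ because \eqref{eq:aop} gives
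\[
\gamma(g;h_1,\ldots,h_n)^{-1}=\gamma\big(g^{-1};h^{-1}_{g^{-1}(1)},\ldots,h^{-1}_{g^{-1}(n)}\big).
\]
This defines $O$, and $O^2=1$.

The functor $\ob U$ is represented by $F1$, which has no non-identity automorphisms. So a natural isomorphism from $U$ to $U$ or to $U^\op$ is the identity on objects. The second case is impossible, since $F[1]$ has an arrow $0\to1$ but none $1\to0$. In the first case, naturality shows that the automorphism is $u\mapsto g\cdot u$ for some $g\in\Lambda(1)$. It preserves identities in $F1$, so $g=e$.
\end{proof}

For the rest of the section, let $\Phi\colon\MC\Lambda\to\MC{\Lambda'}$ be an equivalence of categories, and let $U'$ and $F'$ be the forgetful and free functors for $\Lambda'$.

\begin{lem}\label{lem:point}
We have $\Phi F1\cong F'1$.
\end{lem}
\begin{proof}
Call a map of algebras a \emph{cover} if it factors through no proper subalgebra of its target. Call an algebra \emph{projective} if maps out of it lift along covers. Equivalences preserve both notions. The full subcategory on the objects in the image of an algebra map is a subalgebra, so covers are surjective on objects. Hence $F'1$ is projective. Choose $P$ with $\Phi P\cong F'1$. Then $P$ is projective and has endomorphism monoid $(\mathbb N,\times)$.

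First we show that $P$ is a retract of $FS$ for a set $S$. Let $J$ be the set of morphisms of $P$. The evident map $F(J\times[1])\to P$ is a cover, so it has a section $i$. Let
\[
d\colon J\times[1]\to J\times[2],\qquad q\colon J\times([1]\amalg[1])\to J\times[2]
\]
pick out the arrows $0<2$, and the arrows $0<1$ and $1<2$, respectively. Then $Fq$ is a cover, so $Fd\circ i$ factors through it. The only arrows in the images of both $d$ and $q$ are identities. Thus every label of every morphism in the image of $i$ is an identity, and $i$ factors through $FS$ for $S=J\times\{0,1\}$. We obtain maps $i\colon P\to FS$ and $s\colon FS\to P$ with $si=1$.

Next we show that $F1$ is a retract of $P$. Put $\theta=is$, an idempotent. If $\theta$ sent every element of $S$ to the empty list, it would factor through $F\varnothing$. Then $P$ would be initial, which it is not. So $\theta$ fixes a nonempty list; let $w=(w_1,\ldots,w_k)$ be a shortest one. The lists $\theta(w_l)$ are fixed by $\theta$, and their concatenation is $w$. By minimality, exactly one $\theta(w_l)$ equals $w$ and the others are empty. In particular, this letter $w_l$ occurs only once in $w$. Let $t\colon FS\to F1$ send $w_l$ to the generator and all other elements of $S$ to the empty list. Then $ti$ sends $s(w)$ to the generator, so the map $F1\to P$ classifying $s(w)$ is a section of $ti$.

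The idempotent of $P$ given by this retraction is $0$ or $1$. It is not $0$, since otherwise $F1$ would be a retract of the initial algebra. Hence $P\cong F1$.
\end{proof}

\begin{prop}\label{prop:arrow}
The functor $V=U'\Phi$ is isomorphic to $U$ or to $U^\op$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:point} we may identify $\ob VA$ with $\ob UA$, naturally in $A$. Choose $C$ with $\Phi C\cong F'[1]$, and let $c_0,c_1$ be the objects of $C$ corresponding to $0,1$. Arrows of $VA$ then correspond to maps $C\to A$, with source and target the images of $c_0$ and $c_1$. The following facts are transported from $F'[1]$ along $\Phi$.
\begin{enumerate}
\item The map $F2\to C$ given by $c_0,c_1$ is bijective on objects, because $F'2\to F'[1]$ is.
\item An endomorphism of $C$ fixing $c_0$ and $c_1$ is invertible.
\item For any proper subalgebra $B\subset A$, some map $C\to A$ does not factor through $B$.
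\item Any map $C\to F[1]$ sends $c_0$ and $c_1$ to lists of the same length. Indeed, its composite with $F[1]\to F1$ corresponds to an arrow of $VF1\cong U'F'1$, and all arrows there are endomorphisms.
\end{enumerate}

Let $B\subset F[1]$ consist of all objects, and all morphisms except those from the list $0$ to the list $1$. An excluded morphism is a morphism between lists of length one with a non-identity label. A composite, or a value of $\mu$, can be of this kind only if one of its constituents is. So $B$ is a proper subalgebra. By (3) there are a map $p\colon C\to F[1]$ and a morphism $c$ of $C$ such that $p(c)$ goes from $0$ to $1$.

By (1), the source and target of $c$ are words in $c_0$ and $c_1$. By (4), both words have length one. They are distinct, since their images are. So $c$ goes from $c_0$ to $c_1$ or from $c_1$ to $c_0$. Replacing $V$ by its opposite if necessary, we assume the former. Let $q\colon F[1]\to C$ classify $c$. Then $pq$ fixes $0$ and $1$, and $qp$ fixes $c_0$ and $c_1$. Both are therefore invertible, and so is $q$.

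Thus $q$ identifies the underlying graphs of $VA$ and $UA$, naturally in $A$. Objects and composable pairs of arrows in $UA$ are represented by $F1$ and $F[2]$. By the Yoneda lemma there are $g,h\in\Lambda(1)$ such that the identities and composition of $VA$ are
\[
x\mapsto g\cdot1_x,\qquad v*u=h\cdot(vu).
\]
The unit law in $VF[1]$ gives $hg=e$. Hence $u\mapsto h\cdot u$ preserves identities, and it preserves composition since $h\cdot(v*u)=(h\cdot v)(h\cdot u)$. It is a natural isomorphism $VA\to UA$.
\end{proof}

\begin{thm}\label{thm:morita}
The isomorphism classes of equivalences $\MC\Lambda\to\MC{\Lambda'}$ are in bijection with
\[
\{1,O\}\times\big(\Iso(\Lambda',\Lambda)\amalg\Iso(\Lambda',\Lambda^\rev)\big),
\]
where $\Iso$ denotes isomorphisms of action operads. In particular, the two categories are equivalent if and only if $\Lambda'\cong\Lambda$ or $\Lambda'\cong\Lambda^\rev$.
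\end{thm}
\begin{proof}
By Proposition~\ref{prop:arrow} and Lemma~\ref{lem:op}, exactly one of $\Phi$ and $\Phi O$ commutes with the forgetful functors up to isomorphism. Transporting algebra structures along that isomorphism replaces it by an isomorphic functor that commutes with them strictly. Such functors correspond to monad maps $E\Lambda'\to E\Lambda$, with the equivalences corresponding to the isomorphisms. An isomorphism between two such functors induces an automorphism of $U$, so it is an identity by Lemma~\ref{lem:op}. The monad isomorphisms are listed in Corollary~\ref{cor:maps}.
\end{proof}

\section{Examples}

In this section we apply the results to familiar action operads, show that reversal really changes some action operads, and test the hypotheses of Theorem~\ref{thm:main}.

\begin{example}
The trivial action operad is initial and $\Sigma$ is terminal. Each is therefore uniquely isomorphic to itself and to its reverse. So the categories of strict monoidal categories and of permutative categories each have exactly four autoequivalences up to isomorphism.

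The braid operad is generated, as an action operad, by a generator of $Br_2\cong\mathbb Z$. Its only automorphisms are thus the identity and the mirror image. Rotating braids by a half turn about the vertical axis gives $Br\cong Br^\rev$. So the category of braided strict monoidal categories has exactly eight autoequivalences up to isomorphism. They are obtained by taking opposites, reversing the tensor product, and inverting the braiding.
\end{example}

\begin{example}
We construct an action operad with $\Lambda\not\cong\Lambda^\rev$. Let $\Lambda(n)$ be generated by involutions $c(p,q,r)$ for $0\le p<q<r\le n$. The only other relations say that $c(p,q,r)$ commutes with $c(p',q',r')$ whenever
\begin{enumerate}
\item $r\le p'$, or
\item the interval $[p',r']$ lies in $[p,q]$ or in $[q,r]$, or
\item $(q,r)=(q',r')$.
\end{enumerate}
Put $c(p,q,r)=e$ if $p=q$ or $q=r$. Monotone maps preserve the three conditions, so $[n]\mapsto\Lambda(n)$ is a functor from finite nonempty ordinals to groups.

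Given $k_1,\ldots,k_n$ with partial sums $K_0=0,K_1,\ldots,K_n$, let $\delta\colon\Lambda(n)\to\Lambda(K_n)$ be induced by $i\mapsto K_i$, and let $\beta_i\colon\Lambda(k_i)\to\Lambda(K_n)$ be induced by $t\mapsto K_{i-1}+t$. By (1) and (2), the images of these homomorphisms commute pairwise. Hence
\[
\gamma(g;h_1,\ldots,h_n)=\delta(g)\beta_1(h_1)\cdots\beta_n(h_n)
\]
is a homomorphism, which is \eqref{eq:aop} for trivial $\pi$. The operad axioms are equations between homomorphisms out of products of groups, and they hold on each factor by functoriality. So $\Lambda$ is an action operad.

The group $\Lambda(2)$ has one nontrivial element $c$, which any isomorphism $\Lambda\to\Lambda^\rev$ must fix. By (3), the elements
\[
\gamma(e_2;e_1,c)=c(1,2,3),\qquad\gamma(c;e_2,e_1)=c(0,2,3)
\]
commute. An isomorphism would send them to
\[
\gamma(e_2;c,e_1)=c(0,1,2),\qquad\gamma(c;e_1,e_2)=c(0,1,3).
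\]
None of the three conditions applies to this pair. Killing all other generators therefore maps them to the generators of $\mathbb Z/2*\mathbb Z/2$, so they do not commute. Thus $\Lambda$ and $\Lambda^\rev$ are non-isomorphic action operads with isomorphic Borel constructions.
\end{example}

\begin{example}
The two monads below preserve pullbacks, have $T1$ a groupoid, and have exactly one operation of each arity and no others. Neither is a Borel construction.
\begin{enumerate}
\item Let $TX$ be the indiscrete category on the set of lists of objects of $X$, with the monad structure induced by concatenation. Then $\mu$ is cartesian. The unit is not, because the fibre of $T2$ over the unit operation is not discrete.
\item Let $TX=X\amalg\coprod_{n\ne1}(\ob X)^n$, a submonad of $M$. Then $\eta$ is cartesian. There is no morphism $(0,0)\to(1,1)$ in $T[1]$, so $T$ is not a Borel construction, and by Theorem~\ref{thm:main} its multiplication is not cartesian.
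\end{enumerate}
So neither condition on $\eta$ and $\mu$ can be dropped. We do not know whether preservation of pullbacks follows from the remaining hypotheses.
\end{example}

\begin{example}
In \cite[Section 2]{gurski} it is suggested that the groups in an action operad might be replaced by monoids. We show that the groupoid hypothesis cannot be weakened in this way once the club structure is not given.

Consider strict monoidal categories with an endomorphism $t_x$ of each object, not required to be natural, such that $t_{x\otimes y}=t_x\otimes t_y$ and $t_I=1$. The free one on $X$ is $TX=M(DX)$, where $DX$ is obtained from $X$ by freely adjoining an endomorphism $t$ at each object. So $T1$ is the disjoint union of the monoids $\mathbb N^n$. A morphism of $TX$ over $(k_1,\ldots,k_n)\in\mathbb N^n$ consists of $n$ composable chains in $X$, of lengths $k_i+1$, with a copy of $t$ understood between consecutive arrows.

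From this description, $T$ preserves pullbacks and $\eta$ is cartesian. The multiplication joins chains end to end, inserting copies of $t$. A morphism of $T^21$ records exactly where to cut them apart again, so $\mu$ is cartesian. Thus $T$ is of tensor type, and every morphism of $T1$ is an endomorphism.

However, $T$ admits no club structure. For a club, the number of morphisms of $T[1]$ over any given morphism of $T1$ is a power of $3$, since this is true of $E\Sigma$. Here the morphisms over $t\in\mathbb N^1$ are the four composable pairs in $[1]$. Theorem~\ref{thm:main}(2) still applies: $\Lambda_{T,j}$ is trivial, and $M$ is the largest Borel construction contained in $T$.
\end{example}

\begin{thebibliography}{99}

\bibitem{agg} D.~Ara, M.~Groth, and J.~J. Guti\'errez, \emph{On autoequivalences of the $(\infty,1)$-category of $\infty$-operads}, Math. Z. \textbf{281} (2015).

\bibitem{cj} A.~Carboni and P.~Johnstone, \emph{Connected limits, familial representability and Artin glueing}, Math. Structures Comput. Sci. \textbf{5} (1995).

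\bibitem{cg13} A.~S. Corner and N.~Gurski, \emph{Operads with general groups of equivariance, and some 2-categorical aspects of operads in $\Cat$}, arXiv:1312.5910.

\bibitem{cg26} A.~S. Corner and N.~Gurski, \emph{Operads and equivariance}, arXiv:2603.19854.

\bibitem{freyd} P.~Freyd, \emph{Abelian categories}, Harper \& Row, 1964.

\bibitem{ghk} D.~Gepner, R.~Haugseng, and J.~Kock, \emph{$\infty$-operads as analytic monads}, arXiv:1712.06469.

\bibitem{gurski} N.~Gurski, \emph{Operads, tensor products, and the categorical Borel construction}, arXiv:1508.04050.

\bibitem{joyal} A.~Joyal, \emph{Foncteurs analytiques et esp\`eces de structures}, in Combinatoire \'enum\'erative, Lecture Notes in Math. 1234, Springer, 1986, 126--159.

\bibitem{kelly} G.~M. Kelly, \emph{On clubs and doctrines}, in Category Seminar (Sydney 1972/1973), Lecture Notes in Math. 420, Springer, 1974.

\bibitem{leinster} T.~Leinster, \emph{Higher operads, higher categories}, Cambridge University Press, 2004.

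\bibitem{power} J.~Power, \emph{Unicity of enrichment over Cat or Gpd}, Appl. Categ. Structures \textbf{19} (2011).

\bibitem{sz} S.~Szawiel and M.~Zawadowski, \emph{Theories of analytic monads}, arXiv:1204.2703.

\bibitem{wahl} N.~Wahl, \emph{Ribbon braids and related operads}, Ph.D. thesis, University of Oxford, 2001.

\bibitem{weber} M.~Weber, \emph{Operads as polynomial 2-monads}, arXiv:1412.7599.

\bibitem{yoshida} J.~Yoshida, \emph{Group operads as crossed interval groups}, arXiv:1806.03012.

\bibitem{zhang} W.~Zhang, \emph{Group operads and homotopy theory}, arXiv:1111.7090.

\end{thebibliography}

\end{document}
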